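\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\Pd}{P_{\partial}}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\DO}{\mathcal{D}_{\Omega}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
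\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Port-Hamiltonian systems without block structure]{Well-posedness of port-Hamiltonian systems without block structure on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first order port-Hamiltonian systems with arbitrary Hermitian coefficient matrices on a domain with bounded Lipschitz boundary, with input and output in $L^2$ of the boundary. Every such system can be realized as a scattering passive boundary control system, and we parameterize all realizations. If the symbol has constant rank, then weak and strong $L^2$ traces coincide, and the realization is unique and conservative. For general matrices this fails: we construct a system that has no local energy preserving realization, however the boundary ports are chosen.
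\end{abstract}

\maketitle

\section{Introduction}

This paper is about the well-posedness of linear port-Hamiltonian systems on multidimensional spatial domains when no structure is imposed on the coefficient matrices. We consider
\begin{equation}\label{eq:system}
\begin{aligned}
 \frac{\partial}{\partial t}x &= \sum_{i=1}^n \frac{\partial}{\partial\zeta_i}P_i(\mc Hx)+P_0\mc Hx && \text{on } \R_+\times\Omega,\\
 g_\inn &= G_\nu\mc Hx,\qquad g_\out=K_\nu\mc Hx && \text{on } \R_+\times\partial\Omega,\\
 x(0)&=x_0 && \text{on } \Omega.
\end{aligned}
\end{equation}
Here $\Omega\subseteq\R^n$ has a bounded Lipschitz boundary with outer normal $\nu$, the matrices $P_1,\dots,P_n$ are Hermitian, $P_0$ is skew-Hermitian and $\mc H$ is the Hamiltonian density. The boundary ports satisfy $\sum_i\nu_iP_i=G_\nu\herm G_\nu-K_\nu\herm K_\nu$. Hence the energy of a smooth solution changes at the rate $\norm{g_\inn}^2-\norm{g_\out}^2$. The question is whether this formal balance belongs to a well-posed system with inputs and outputs in $L^2(\partial\Omega)$.

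For $n=1$ we refer to \cite{JZ}. In higher dimensions the wave equation is treated in \cite{KZ} and the Maxwell equations in \cite{WS}. Skrepek \cite{Sk} gave a positive answer for all matrices of the block form $P_i=\left[\begin{smallmatrix}0&L_i\\L_i\herm&0\end{smallmatrix}\right]$. He constructs a boundary triple and a quasi Gelfand triple, and obtains from them a scattering energy preserving boundary control system. The block form is essential there, because the $L^2$ trace of one half of $\mc Hx$ is understood in a strong sense (by approximation) and that of the other half in a weak sense (by duality).

Without the block form, \eqref{eq:system} is a general symmetric hyperbolic system. The classical theory \cite{Fr,LP,Ra} needs a more regular boundary on which $\sum_i\nu_iP_i$ has constant rank, and corners can produce weak solutions that are not strong \cite{Mo,Os}. Halpern and Rauch \cite{HR} proved uniqueness of solutions with $L^2$ traces at multihedral corners, for strictly dissipative boundary conditions and elliptic generators. On Lipschitz domains the equality of weak and strong $L^2$ traces is known for particular operators such as $\rot$, see \cite{BBCD,CD,SP}.

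We remove the block assumption and prove the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all Hermitian $P_i$, the system \eqref{eq:system} can be realized as a scattering passive boundary control system. The realizations correspond to the contractions between two defect spaces (Theorem~\ref{th:all}).
\item If $\sum_i\xi_iP_i$ has the same rank for all $\xi\in\R^n\setminus\{0\}$, then weak and strong $L^2$ traces coincide (Theorem~\ref{th:weak-strong}). There is then exactly one realization, and it is conservative (Theorem~\ref{th:main}).
\item The theorem of \cite{Sk} does not extend to all Hermitian $P_i$. We construct a system without any local energy preserving realization, for any choice of ports (Theorem~\ref{th:counter}). Local means that the solution space is invariant under smooth cut-off functions, as it is in \cite{Sk}.
\end{enumerate}
For constant $P_i$, item (ii) replaces the ellipticity in \cite{HR} by constant rank, and the corners by an arbitrary Lipschitz boundary. It covers the wave equation, the Maxwell equations and the Mindlin plate, as well as systems with no block form such as the Weyl equation.

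Our strategy is to measure the failure of Green's formula by a Hermitian form. Then (i) follows from the classical extension argument of Phillips \cite{Ph}. The main work is in (ii) and (iii). For (ii) we compare an inward with an outward mollification, and remove the part of their difference that lies in the kernel of the operator. For (iii) we send a family of beams through infinitely many nearly lossless reflections into a null set of the boundary.

Throughout, the input acts on the whole boundary; the mixed boundary conditions of \cite{Sk} are not considered. We also do not decide whether the system in (iii) has a nonlocal energy preserving realization.

\section{Boundary Spaces}

In this section we introduce weak and strong $L^2$ traces and describe the gap between them.

\begin{assumption}
The set $\Omega\subseteq\R^n$ is open, its boundary is bounded, and near each boundary point $\Omega$ is the epigraph of a Lipschitz function in suitable Cartesian coordinates. The matrices $P_1,\dots,P_n\in\C^{m\times m}$ are Hermitian.
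\end{assumption}

We denote the surface measure by $\sigma$ and set
\[
 P(\xi):=\sum_{i=1}^n\xi_iP_i,\qquad P_\nu:=P(\nu),\qquad \Pd:=\sum_{i=1}^n\partial_iP_i .
\]
The space $H(\Pd,\Omega)$ consists of all $u\in L^2(\Omega)^m$ with $\Pd u\in L^2(\Omega)^m$, and $\DO$ consists of the restrictions to $\Omega$ of functions in $C_c^\infty(\R^n)^m$. Norms and inner products without index are those of $L^2(\Omega)$, $L^2(\partial\Omega)$ or $\C^m$, as the context requires. For $u,v\in H^1(\Omega)^m$ we have Green's formula
\begin{equation}\label{eq:green}
 \ip{\Pd u,v}+\ip{u,\Pd v}=\ip{P_\nu u,v}_{L^2(\partial\Omega)} .
\end{equation}

\begin{definition}
Two bounded measurable functions $G_\nu,K_\nu\colon\partial\Omega\to\C^{l\times m}$ are called \emph{ports} if almost everywhere
\[
 P_\nu=G_\nu\herm G_\nu-K_\nu\herm K_\nu\quad\text{and}\quad \rank G_\nu+\rank K_\nu=\rank P_\nu .
\]
The \emph{input space} $\mc U$ consists of all $g\in L^2(\partial\Omega)^l$ with $g(\zeta)\in\ran G_\nu(\zeta)$ almost everywhere. The \emph{output space} $\mc Y$ is defined in the same way with $K_\nu$.
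\end{definition}

\begin{example}\label{ex:ports}
Ports always exist: take the square roots of the positive and the negative part of $P_\nu$. In the block case let $L_\nu:=\sum_i\nu_iL_i$ and let $\pi$ be the orthogonal projection onto $\ran L_\nu$. Then
\[
 G_\nu=\tfrac1{\sqrt2}\begin{bmatrix}\pi&L_\nu\end{bmatrix},\qquad
 K_\nu=\tfrac1{\sqrt2}\begin{bmatrix}\pi&-L_\nu\end{bmatrix}
\]
are the scattering ports of \cite[Section~7]{Sk}.
\end{example}

From now on we fix arbitrary ports.

\begin{lemma}\label{le:ports}
We have $\ker G_\nu\cap\ker K_\nu=\ker P_\nu$ almost everywhere, and the pairs $(G_\nu\varphi,K_\nu\varphi)$ with $\varphi\in\DO$ are dense in $\mc U\times\mc Y$.
\end{lemma}

\begin{proof}
Let $B:=\left[\begin{smallmatrix}G_\nu\\K_\nu\end{smallmatrix}\right]$. Then $\ker B\subseteq\ker P_\nu$ and $\rank B\le\rank G_\nu+\rank K_\nu=\rank P_\nu$. Hence $\ker B=\ker P_\nu$ and $\ran B=\ran G_\nu\times\ran K_\nu$. The traces of $\DO$ are dense in $L^2(\partial\Omega)^m$. So an element of $\mc U\times\mc Y$ that is orthogonal to all $B\varphi$ lies pointwise in $\ker B\herm\cap\ran B=\{0\}$.
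\end{proof}

\begin{definition}
The \emph{weak space} $\mc W$ consists of all $u\in H(\Pd,\Omega)$ for which there are $Gu\in\mc U$ and $Ku\in\mc Y$ with
\begin{equation}\label{eq:weak}
 \ip{\Pd u,\varphi}+\ip{u,\Pd\varphi}=\ip{Gu,G_\nu\varphi}-\ip{Ku,K_\nu\varphi}\quad\text{for all }\varphi\in\DO .
\end{equation}
We endow it with $\norm u_{\mc W}^2:=\norm u^2+\norm{\Pd u}^2+\norm{Gu}^2+\norm{Ku}^2$. The \emph{strong space} $\mc S$ is the closure of $\DO$ in $\mc W$. The \emph{defect form} on $\mc W$ is
\[
 q(u,v):=\ip{\Pd u,v}+\ip{u,\Pd v}-\ip{Gu,Gv}+\ip{Ku,Kv}.
\]
\end{definition}

By Lemma~\ref{le:ports} the weak traces $Gu$ and $Ku$ are unique. Since \eqref{eq:weak} passes to limits, $\mc W$ is a Hilbert space. By \eqref{eq:green} we have $H^1(\Omega)^m\subseteq\mc S$, and on this subspace $G$ and $K$ are given by $G_\nu$ and $K_\nu$. Moreover,
\begin{equation}\label{eq:qS}
 q(u,v)=0\quad\text{for all } u\in\mc W,\ v\in\mc S .
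\end{equation}

\begin{lemma}\label{le:module}
Let $\chi\in C_c^\infty(\R^n,\R)$ and $u,v\in\mc W$. Then $\chi u\in\mc W$ and
\begin{multline*}
 q(\chi u,v)=q(u,\chi v)=\ip{\chi\Pd u,v}+\ip{\chi u,\Pd v}+\ip{P(\nabla\chi)u,v}\\
 -\ip{\chi Gu,Gv}+\ip{\chi Ku,Kv}.
\end{multline*}
\end{lemma}

\begin{proof}
Use $\Pd(\chi u)=\chi\Pd u+P(\nabla\chi)u$ and test \eqref{eq:weak} with $\chi\varphi$. This shows that $\chi u$ has the weak traces $\chi Gu$ and $\chi Ku$, and the formula follows.
\end{proof}

We define $J_\inn\colon\mc W\to L^2(\Omega)^m\times\mc U$ and $J_\out\colon\mc W\to L^2(\Omega)^m\times\mc Y$ by
\[
 J_\inn u:=\big(\tfrac1{\sqrt2}(u-\Pd u),\,Gu\big),\qquad
 J_\out u:=\big(\tfrac1{\sqrt2}(u+\Pd u),\,Ku\big),
\]
so that
\begin{equation}\label{eq:cayley}
 \norm u_{\mc W}^2=\norm{J_\out u}^2+\norm{J_\inn u}^2,\qquad q(u,u)=\norm{J_\out u}^2-\norm{J_\inn u}^2 .
\end{equation}
The \emph{defect spaces} are $\mc N_\inn:=\ker J_\out$ and $\mc N_\out:=\ker J_\inn$.

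\begin{proposition}\label{pr:decomposition}
We have the orthogonal decompositions
\[
 \mc W=\mc S\oplus\mc N_\inn\oplus\mc N_\out,\qquad L^2(\Omega)^m\times\mc U=J_\inn\mc S\oplus J_\inn\mc N_\inn .
\]
If $u=s+v_\inn+v_\out$ accordingly, then $q(u,u)=\norm{v_\out}_{\mc W}^2-\norm{v_\inn}_{\mc W}^2$.
\end{proposition}

\begin{proof}
On $\mc S$ we have $2\norm{J_\inn s}^2=\norm s_{\mc W}^2$, so $J_\inn\mc S$ is closed. A pair $(\sqrt2v,g)$ is orthogonal to $J_\inn\mc S$ if and only if
\[
 \ip{-v,\varphi}+\ip{v,\Pd\varphi}=\ip{g,G_\nu\varphi}\quad\text{for all }\varphi\in\DO .
\]
This means that $v\in\mc W$ with $\Pd v=-v$, $Gv=g$ and $Kv=0$. In other words, $v\in\mc N_\inn$ and $J_\inn v=(\sqrt2v,g)$. This proves the second decomposition. In the same way $J_\out\mc S\perp J_\out\mc N_\out$. By \eqref{eq:cayley} the three subspaces of $\mc W$ are therefore orthogonal, both for the inner product and for $q$. Given $u\in\mc W$, choose $s\in\mc S$ and $v_\inn\in\mc N_\inn$ with $J_\inn u=J_\inn(s+v_\inn)$. Then $u-s-v_\inn\in\mc N_\out$. The formula for $q$ follows from \eqref{eq:cayley}.
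\end{proof}

\section{Differential Operators of Constant Rank}

\begin{definition}
We say that $\Pd$ has \emph{constant rank} if $\rank P(\xi)$ is independent of $\xi\in\R^n\setminus\{0\}$.
\end{definition}

In this case the orthogonal projection $\Pi(\xi)$ onto $\ran P(\xi)$ is smooth on $\R^n\setminus\{0\}$, since locally it is a Riesz projection. So is the pseudoinverse $P^\dagger:=(P+\mathrm I-\Pi)^{-1}\Pi$. It is homogeneous of degree $-1$ and satisfies $P^\dagger P=\Pi$.

The next proof uses kernels with vanishing moments that are supported in a cone, as in Rychkov's extension theorem \cite{Ry}. The multiplier $\Pi$ is a standard tool for constant rank operators, see \cite{FM}.

\begin{theorem}\label{th:weak-strong}
Let $\Pd$ have constant rank. Let $u\in H(\Pd,\Omega)$ and $g\in L^2(\partial\Omega)^m$ satisfy
\begin{equation}\label{eq:weak-g}
 \ip{\Pd u,\varphi}+\ip{u,\Pd\varphi}=\ip{g,\varphi}_{L^2(\partial\Omega)}\quad\text{for all }\varphi\in\DO .
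\end{equation}
Then $u\in\mc S$. In particular, $\mc W=\mc S$.
\end{theorem}

\begin{proof}
Every $u\in\mc W$ satisfies \eqref{eq:weak-g} with $g=G_\nu\herm Gu-K_\nu\herm Ku$, so the second claim follows from the first.

\medskip\noindent\emph{Step 1. Localization.}
If $(u,g)$ satisfies \eqref{eq:weak-g}, then so does $(\chi u,\chi g)$ for every $\chi\in C_c^\infty(\R^n)$. If $u$ vanishes near $\partial\Omega$, then ordinary mollification shows $u\in\mc S$. By a partition of unity we may thus assume that $u$ and $g$ are supported in a compact set $F$ inside one Lipschitz chart. Choose an open ball $B$ whose closure lies in the inward cone of this chart. For small $\epsilon>0$ we then have
\begin{equation}\label{eq:cone}
 (F\cap\overline\Omega)+\epsilon B\subseteq\Omega,\qquad \big((F\cap\partial\Omega)-\epsilon B\big)\cap\Omega=\emptyset .
\end{equation}
We extend $u$ and $f:=\Pd u$ by zero to functions $\tilde u$ and $\tilde f$ on $\R^n$. Then \eqref{eq:weak-g} says
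\begin{equation}\label{eq:jump}
 \Pd\tilde u=\tilde f-g\sigma\quad\text{on }\R^n .
\end{equation}

\medskip\noindent\emph{Step 2. The approximation.}
Polynomials are linearly independent on $B$. Hence there is a $\varrho\in C_c^\infty(B)$ with $\int\varrho=1$ whose moments of order $1,\dots,n+1$ vanish. Let
\[
 M_\epsilon^\pm v(\zeta):=\int\varrho(s)\,v(\zeta\pm\epsilon s)\dd s,\qquad
 \mu(\xi):=\hat\varrho(-\xi)-\hat\varrho(\xi).
\]
Then $\mu$ is a Schwartz function that vanishes to order $n+2$ at the origin, and $M_\epsilon^+-M_\epsilon^-$ is the Fourier multiplier $\mu(\epsilon D)$. We define
\begin{equation}\label{eq:ueps}
 u_\epsilon:=M_\epsilon^+\tilde u-\mu(\epsilon D)\big(\mathrm I-\Pi(D)\big)\tilde u
 =M_\epsilon^-\tilde u+\mu(\epsilon D)\Pi(D)\tilde u .
\end{equation}
This function lies in every Sobolev space $H^s(\R^n)^m$, so its restriction to $\Omega$ lies in $\mc S$. By dominated convergence $u_\epsilon\to\tilde u$ in $L^2$. Since $P(\mathrm I-\Pi)=0$, the first expression in \eqref{eq:ueps} gives $\Pd u_\epsilon=M_\epsilon^+(\tilde f-g\sigma)$. By \eqref{eq:cone} the function $M_\epsilon^+(g\sigma)$ vanishes on $\Omega$. Therefore $\Pd u_\epsilon\to f$ in $L^2(\Omega)^m$.

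\medskip\noindent\emph{Step 3. The traces are bounded.}
Let $E$ be the inverse Fourier transform of $-\mathrm i\mu P^\dagger$. The derivatives of $\mu P^\dagger$ of order $j\le n+1$ are $O(\abs\xi^{n+1-j})$ near the origin and decay rapidly at infinity. Hence $E$ is continuous and $\abs{E(s)}\le C(1+\abs s)^{-n-1}$. Let $E_\epsilon(s):=\epsilon^{1-n}E(s/\epsilon)$, whose Fourier transform is $-\mathrm i\mu(\epsilon\xi)P^\dagger(\xi)$. By \eqref{eq:cone} we have $M_\epsilon^-\tilde u=0$ on $\partial\Omega$. So the second expression in \eqref{eq:ueps}, together with \eqref{eq:jump}, yields
\[
 u_\epsilon=E_\epsilon*\tilde f-E_\epsilon*(g\sigma)\quad\text{on }\partial\Omega .
\]
Every ball of radius $r$ has $\sigma$-measure at most $Cr^{n-1}$. Summing over dyadic annuli we get
\[
 \sup_{\zeta\in\R^n}\int_{\partial\Omega}\abs{E_\epsilon(\pm(\zeta-\zeta'))}\dd\sigma(\zeta')\le C,
 \qquad\text{while}\qquad \int_{\R^n}\abs{E_\epsilon}\le C\epsilon .
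\]
Schur's test now gives $\norm{u_\epsilon}_{L^2(\partial\Omega)}\le C(\epsilon^{1/2}\norm f+\norm g)$.

Thus $(u_\epsilon)$ is bounded in the Hilbert space $\mc S$ and has a weak accumulation point there. By Step~2 this point is $u$.
\end{proof}

For $\rot$ the following corollary is the density theorem of \cite{BBCD,CD}.

\begin{corollary}\label{co:density}
Let $L_i\in\C^{m_1\times m_2}$ be such that $\sum_i\xi_iL_i$ has the same rank for all $\xi\in\R^n\setminus\{0\}$, and set $L_\partial:=\sum_i\partial_iL_i$. Suppose that $f$ and $L_\partial f$ are in $L^2(\Omega)$ and that the distributional trace $L_\nu f$ is in $L^2(\partial\Omega)$. Then there are $\varphi_j\in C_c^\infty(\R^n)^{m_2}$ with $\varphi_j\to f$, $L_\partial\varphi_j\to L_\partial f$ and $L_\nu\varphi_j\to L_\nu f$ in $L^2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:weak-strong} to $P_i=\left[\begin{smallmatrix}0&L_i\\L_i\herm&0\end{smallmatrix}\right]$ and $u=(0,f)$, and take the second components of an approximating sequence.
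\end{proof}

\section{Port-Hamiltonian Systems as Boundary Control Systems}

Let $P_0\herm=-P_0$, and let $\mc H\colon\Omega\to\C^{m\times m}$ be measurable and Hermitian with $c\mathrm I\le\mc H\le C\mathrm I$ for constants $c,C>0$. The state space $\mc X$ is $L^2(\Omega)^m$ with the inner product $\ip{\mc Hx,x'}$. We use the terminology of \cite{MS} and \cite[Section~7]{Sk}.

\begin{definition}\label{def:bcs}
Let $\mathsf G,\mathsf L,\mathsf K$ be linear maps from a common subspace of $\mc X$ to $\mc U,\mc X,\mc Y$, respectively. They form a \emph{scattering passive boundary control system} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\mathsf G,\mathsf L,\mathsf K)$ is a closed operator from $\mc X$ to $\mc U\times\mc X\times\mc Y$,
\item $\mathsf G$ is surjective,
\item $\mathsf L|_{\ker\mathsf G}$ generates a contraction semigroup, and
\item $2\Re\ip{\mathsf Lx,x}_{\mc X}\le\norm{\mathsf Gx}^2-\norm{\mathsf Kx}^2$ for all $x$ in the domain.
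\end{enumerate}
The system is \emph{energy preserving} if equality holds in (iv). It is \emph{conservative} if $(\mathsf K,-\mathsf L,\mathsf G)$ is also a scattering passive boundary control system.
\end{definition}

For such a system, every input $g_\inn\in C^2(\R_+,\mc U)$ and every $x_0$ in the domain with $\mathsf Gx_0=g_\inn(0)$ determine a unique classical solution \cite{MS}. By (iv) it satisfies
\[
 \norm{x(t)}_{\mc X}^2+\int_0^t\norm{g_\out}^2\le\norm{x_0}_{\mc X}^2+\int_0^t\norm{g_\inn}^2 .
\]

\begin{definition}
A \emph{realization} of \eqref{eq:system} is a subspace $\mc Z$ with $\DO\subseteq\mc Z\subseteq H(\Pd,\Omega)$, together with linear extensions $\hat G\colon\mc Z\to\mc U$ and $\hat K\colon\mc Z\to\mc Y$ of the ports on $\DO$, such that
\[
 \big(\hat G\mc H,\ (\Pd+P_0)\mc H,\ \hat K\mc H\big)\quad\text{on}\quad\mc H^{-1}\mc Z
\]
is a scattering passive boundary control system. It is \emph{local} if $\chi\mc Z\subseteq\mc Z$ for all $\chi\in C_c^\infty(\R^n)$.
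\end{definition}

\begin{example}
In the block case, with the ports of Example~\ref{ex:ports}, \cite[Section~7]{Sk} provides an energy preserving realization. Its elements $(u_1,u_2)$ are those for which $\pi u_1$ is a strong and $L_\nu u_2$ a weak $L^2$ trace. Both conditions are preserved by cut-off functions, so this realization is local.
\end{example}

\begin{lemma}\label{le:generator}
Let $A$ be a dissipative restriction of $\Pd$ in $L^2(\Omega)^m$ whose domain contains $C_c^\infty(\Omega)^m$. Then $(A+P_0)\mc H$ generates a contraction semigroup on $\mc X$ if and only if $\mathrm I-A$ is surjective.
\end{lemma}

\begin{proof}
The operator $(A+P_0)\mc H$ is densely defined and dissipative on $\mc X$. By the Lumer--Phillips theorem it is a generator if and only if $\mc H^{-1}-P_0-A$ is surjective. The bounded operators $M_s:=(1-s)\mathrm I+s(\mc H^{-1}-P_0)$, $s\in[0,1]$, are uniformly strictly accretive. Hence the $M_s-A$ are uniformly bounded below, and by a Neumann series their surjectivity does not depend on $s$.
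\end{proof}

\begin{theorem}\label{th:all}
For arbitrary Hermitian $P_1,\dots,P_n$ the realizations of \eqref{eq:system} are exactly the spaces
\[
 \mc Z=\mc S+\{v+Qv: v\in\mc N_\inn\}\quad\text{with}\quad\hat G=G,\ \hat K=K,
\]
where $Q\colon\mc N_\inn\to\mc N_\out$ is a linear contraction. In particular, a realization always exists. It is energy preserving if and only if $Q$ is isometric, and conservative if and only if $Q$ is unitary. Every realization is maximal among the subspaces of $\mc W$ on which $q$ is nonpositive.
\end{theorem}

\begin{proof}
Let $\mc Z$ be a realization, and define $\hat q$ on $\mc Z$ like $q$, but with $\hat G$ and $\hat K$. Condition (iv) of Definition~\ref{def:bcs} says that $\hat q$ is nonpositive. By \eqref{eq:green} we have $\hat q(\varphi,\varphi)=0$ for $\varphi\in\DO$. The Cauchy--Schwarz inequality gives $\hat q(u,\varphi)=0$ for all $u\in\mc Z$, which is \eqref{eq:weak}. Hence $\mc Z\subseteq\mc W$, $\hat G=G$ and $\hat K=K$.

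Now let $\mc Z$ be any subspace with $\DO\subseteq\mc Z\subseteq\mc W$. Condition (i) says that $\mc Z$ is closed in $\mc W$, and then $\mc S\subseteq\mc Z$. By Proposition~\ref{pr:decomposition}, conditions (i) and (iv) together say that $\mc Z$ is the sum of $\mc S$ and the graph of a contraction $Q$ from a closed subspace of $\mc N_\inn$ to $\mc N_\out$. Given this, Lemma~\ref{le:generator} shows that (ii) and (iii) together are equivalent to the surjectivity of $J_\inn|_{\mc Z}$. By Proposition~\ref{pr:decomposition} this means that $Q$ is defined on all of $\mc N_\inn$.

The form $q$ vanishes on $\mc Z$ if and only if $Q$ is isometric. Replacing $(\Pd,G,K)$ by $(-\Pd,K,G)$ interchanges the two defect spaces. So the system is conservative if and only if the graph of $Q$ is also the graph of a contraction from $\mc N_\out$ to $\mc N_\inn$, that is, if $Q$ is unitary.

Finally, by \eqref{eq:cayley} the map $J_\inn$ is injective on every nonpositive subspace. It is already surjective on a realization, which proves maximality.
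\end{proof}

\begin{corollary}\label{co:feedback}
Let $\mc Z$ be a realization and let $\Theta\colon\mc Y\to\mc U$ be linear with $\norm\Theta<1$. Then $(\Pd+P_0)\mc H$ with domain $\mc H^{-1}\{u\in\mc Z:Gu=\Theta Ku\}$ generates a contraction semigroup.
\end{corollary}

\begin{proof}
Since $q$ is nonpositive on $\mc Z$, the operator $\Pd$ is dissipative under this boundary condition. Fix $f\in L^2(\Omega)^m$. For $g\in\mc U$ let $u_g\in\mc Z$ be the solution of $u_g-\Pd u_g=f$ and $Gu_g=g$. By \eqref{eq:cayley} we have $\norm{Ku_g-Ku_{g'}}\le\norm{g-g'}$. Hence $g\mapsto\Theta Ku_g$ has a fixed point, and Lemma~\ref{le:generator} applies.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Pd$ have constant rank. Then $\mc W$ is the only realization of \eqref{eq:system}. It is local and conservative, and $\DO$ is dense in it.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:weak-strong} and Proposition~\ref{pr:decomposition} both defect spaces are trivial. Now apply Theorem~\ref{th:all} and Lemma~\ref{le:module}.
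\end{proof}

\begin{example}[Wave equation, Maxwell equations, Mindlin plate]
The symbols $\sum_i\xi_iL_i$ of these three systems in \cite{Sk} have rank $1$, $2$ and $3$, respectively, for all $\xi\ne0$. So the boundary control systems constructed there are the only possible ones, as long as the input acts on the whole boundary.
\end{example}

\begin{example}[Weyl equation with drift]
Let $n=3$ and $P_i=S_i+v_i\mathrm I$, where $S_1,S_2,S_3$ are the Pauli matrices and $v\in\R^3$ with $\abs v<1$. The eigenvalues of $P(\xi)$ are $v\cdot\xi\pm\abs\xi$, so Theorem~\ref{th:main} applies. For $e\in\C^2$ the vector $(\ip{S_ie,e})_{i=1}^3$ has length $\abs e^2$. Hence no $e\neq0$ satisfies $\ip{P_ie,e}=0$ for all $i$, and no constant change of basis brings the $P_i$ into block form.
\end{example}

\section{A System that Loses Energy}

We now show that ``passive'' in Theorem~\ref{th:all} cannot be improved to ``local and energy preserving''.

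\begin{theorem}\label{th:counter}
There are real symmetric matrices $P_1,\dots,P_5$ of size $16$ and a bounded Lipschitz domain $\Omega\subseteq\R^5$ with the following property. For every choice of ports, $\mc H$ and $P_0$, we have $\mc N_\inn\ne\{0\}$, and \eqref{eq:system} has no local energy preserving realization.
\end{theorem}

The system contains four transport equations. A beam travels along the four coordinate directions in turn, and flat pieces of $\partial\Omega$ act as mirrors. The $k$-th mirror has slope of order $k^{-2}$, and the remaining twelve components ensure that it only sees a fraction $O(k^{-2})$ of the energy flux. To fit such mirrors into a Lipschitz graph, we split the beam in two at every step. The resulting graph is in the spirit of Whitney's example \cite{Wh}.

\subsection*{The operator}
We write points of $\R^5$ as $(z,y)$ with $z=(z_0,\dots,z_3)$. Indices of coordinates, of the unit vectors $e_j$ and of the objects $\lambda_j,d_j,D_j,w_j,a_j,b_j,c_j$ below are read modulo $4$. Let
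\[
 \tau(z):=z_0+z_1+z_2+z_3,\qquad \lambda_j(z):=64z_j-z_{j+1}.
\]
The four forms $\lambda_j$ are linearly independent and their sum is $63\tau$. Define $d_j\in\R^4$ by
\[
 \lambda_{j-1}(d_j)=\lambda_j(d_j)=0,\qquad\lambda_{j+1}(d_j)=1,\qquad\lambda_{j+2}(d_j)=-1,
\]
and let $D_j:=d_j\cdot\nabla_z$. Then $D_j\tau=0$, and $d_{j+1}$ is the cyclic shift of $d_j$. For $u=(w,a,b,c)$ with values in $(\C^4)^4$ we define $\Pd u$ by
\begin{equation}\label{eq:operator}
\begin{aligned}
 (\Pd u)_{w_j}&=-\partial_{z_j}w_j+\partial_y(8a_j-a_{j-1}), &\quad (\Pd u)_{b_j}&=D_ja_j,\\
 (\Pd u)_{a_j}&=\partial_y(8w_j-w_{j+1})+D_jb_j+D_{j+1}c_j, &\quad (\Pd u)_{c_j}&=D_{j+1}a_j.
\end{aligned}
\end{equation}
The coefficient matrices are real and symmetric, and pointwise
\begin{equation}\label{eq:sign}
 \ip{P(\nabla\tau)u,u}=-\abs w^2 .
\end{equation}
For $k\ge2$ and a smooth scalar function $\Psi$, let $\Lambda_k\Psi$ be the field whose only nonzero components are
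\begin{gather*}
 w_k=D_k\Psi,\qquad b_{k-1}=-k^2D_k\Psi,\qquad c_{k-1}=(\partial_y+k^2D_{k-1})\Psi,\\
 b_k=-8\big(\partial_y-(k-1)^2D_{k+1}\big)\Psi,\qquad c_k=-8(k-1)^2D_k\Psi .
\end{gather*}
The $k$-th mirrors will have the outer normal direction $\mathsf n_k:=(k^{-2}\nabla\lambda_k,-1)$.

\begin{lemma}\label{le:mirror}
\begin{enumerate}[label=\textup{(\roman*)}]
\item All components of $\Pd\Lambda_k\Psi$ vanish except the $w_k$-component, which is $-\partial_{z_k}D_k\Psi$.
\item At a point where $D_{k+1}\tilde\Psi=8D_k\Psi$, let $u:=\Lambda_k\Psi+\Lambda_{k+1}\tilde\Psi$. Let $u'$ be the vector whose only nonzero component is $a_k=8k^{-2}D_k\Psi$. Then $P(\mathsf n_k)u=P(\mathsf n_k)u'$ and $\ip{P(\mathsf n_k)u,u}=\ip{P(\mathsf n_k)u',u'}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $a=0$, only the rows $w_k$, $a_k$ and $a_{k-1}$ of \eqref{eq:operator} are affected. In the last two the terms cancel in pairs.

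(ii) We have $\lambda_k(d_k)=\lambda_k(d_{k+1})=0$, $\lambda_k(d_{k-1})=1$ and $\lambda_k(d_{k+2})=-1$. For $u$ the components $w_{k-1},w_{k+2},b_{k+2},c_{k+2}$ and $a$ vanish. So the rows $a_{k-1}$, $a_k$, $a_{k+1}$ and $a_{k+2}$ of $P(\mathsf n_k)u$ are
\[
 w_k+k^{-2}b_{k-1},\qquad w_{k+1}-8w_k,\qquad -8w_{k+1}-k^{-2}c_{k+1},\qquad 0,
\]
and all of them vanish. The only nonzero rows are $w_k$ and $w_{k+1}$, with the entries $-64k^{-2}w_k$ and $8k^{-2}w_k$. For $u'$ these two rows are $-8a_k$ and $a_k$, and all other rows vanish. This proves the first identity. The second follows by symmetry, since the $a$-rows of $P(\mathsf n_k)u'$ vanish.
\end{proof}

\subsection*{The domain}
Let $\theta:=3/5$, and let $\mc I_k$ be the set of open dyadic subintervals of $(0,1)$ of length $2^{-k}$. For $I\in\mc I_k$ and $i\le k$ let $I_i\in\mc I_i$ be the interval that contains $I$, and write $I':=I_{k-1}$. Set $\beta_I:=1$ if $I$ is the upper half of $I'$, and $\beta_I:=0$ otherwise. We define points of $\R^4$ by $p_{(0,1)}:=-3e_0$ and
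\begin{equation}\label{eq:points}
 p_I:=p_{I'}+\theta^k\big(2+\beta_I-\tfrac53\beta_{I'}\big)e_k,\qquad I\in\mc I_k .
\end{equation}
The step length lies in $[\theta^k/3,3\theta^k]$. Moreover $\tau(p_I)=-(3-\beta_I)\theta^k$ and $\abs{p_I}<8$. The mirror belonging to $I$ will lie on the graph of
\[
 h_I(z):=\inf I+k^{-2}\lambda_k(z-p_I).
\]
For $y\in I$ and $1\le i\le k$ we define, starting from $\omega_i:=0$ for $i\le0$,
\[
 \omega_i(y):=\tfrac1{64}\big(\omega_{i-3}(y)+i^2(y-\inf I_i)\big),\qquad
 s_i(z,y):=4^i\big(z_i-(p_{I_i})_i-\omega_i(y)\big).
\]
By induction $\abs{\omega_i}\le i^22^{-i}$ and $\abs{\omega_i'}\le i^2$. For $k\ge4$ the points $p_I$ and $p_{I_{k-3}}$ have the same coordinate $z_{k+1}=z_{k-3}$, and hence
\begin{equation}\label{eq:slots}
 s_k-s_{k-3}=4^{k-3}k^2\big(h_I(z)-y\big).
\end{equation}
For $k\geq5$ we define the \emph{tube} $T_I$ and the \emph{mirror} $M_I$ as subsets of
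\[
 \big\{(z,y): y\in I,\ \abs{s_{k-3}},\abs{s_{k-2}},\abs{s_{k-1}}\le1\big\}.
\]
The tube is given by $y\ge h_{I'}(z)$ and $y\ge h_I(z)$, and the mirror by $y=h_I(z)$.

By \eqref{eq:slots} we also have $\abs{s_k}\le1$ on $M_I$. So there $z$ is within $O(k^22^{-k})=o(\theta^k)$ of $p_I$. Let $B_I$ be the open ball of radius $\theta^k/100$ around $p_I$, and let $O_I$ be the open $\theta^k/100$-neighborhood of the segment $[p_{I'},p_I]$. We fix $k_0\ge6$ so large that the following holds for all $k\ge k_0$:
\begin{itemize}
\item $T_I$ is a union of segments in direction $e_k$ of length at least $\theta^k/4$. They begin at the points of $M_{I'}$ with $y\in I$ and end at the points of $M_I$.
\item $M_I\subseteq B_I\times I$ and $T_I\subseteq O_I\times I$.
\end{itemize}
In particular,
\begin{equation}\label{eq:tau-range}
 -6\theta^k<\tau<-\theta^k\quad\text{on }T_I .
\end{equation}
Now let $\hat h_I(z):=\min\{h_I(z),\ \sup I-100\dist(z,B_I)\}$. Let $h$ be the supremum of the constant $-1$ and all $\hat h_I$ with $I\in\mc I_k$, $k\ge k_0$. Then $h$ is $100$-Lipschitz and $\abs h\le1$. We set
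\[
 \Omega:=\{(z,y):\abs z<10,\ \tau(z)<0,\ h(z)<y<2\}.
\]
This is the region between two disjoint Lipschitz graphs over a bounded convex set, and therefore a bounded Lipschitz domain.

\begin{lemma}\label{le:geometry}
Let $I\in\mc I_k$ with $k>k_0$. Then $T_I\setminus(M_{I'}\cup M_I)\subseteq\Omega$. Near each point of $M_I$ the domain $\Omega$ coincides with $\{y>h_I(z)\}$, and near each point of $T_I\cap M_{I'}$ it coincides with $\{y>h_{I'}(z)\}$. The mirrors are pairwise disjoint.
\end{lemma}

\begin{proof}
We claim that $\hat h_J\le\inf I$ on $O_I$ for every $J\in\mc I_l$ with $l\ge k_0$ and $J\ne I,I'$. This is clear if $\sup J\le\inf I$. There are three other cases. In the first two we use $\abs{\nabla\tau}=2$.

If $J\subsetneq I$, then $\tau(p_J)\ge\tau(p_I)+\theta^k/5$. So $\dist(O_I,B_J)\ge\frac8{100}\theta^k$, and $\hat h_J\le\sup I-8\theta^k\le\inf I$ on $O_I$.

If $J\supsetneq I'$, then $\tau(p_{I'})\ge\tau(p_J)+\theta^l/5$. In the same way $\hat h_J\le\sup J-8\theta^l\le\inf I$ on $O_I$.

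If $\inf J\ge\sup I$, let $j$ be the first index with $I_j\ne J_j$. By \eqref{eq:points} the $z_j$-coordinate of $p_J$ exceeds that of $p_{I_j}$ by at least $\theta^j$. On $[p_{I'},p_I]$ it exceeds that of $p_{I_j}$ by at most $3\theta^{j+4}/(1-\theta^4)<\theta^j/2$. Hence $\dist(O_I,B_J)\ge\frac{48}{100}\theta^j$. Since $\sup J-\inf I\le2^{1-j}\le48\theta^j$, the claim follows.

Consequently, in $O_I\times I$ the domain is given by $y>\max\{\hat h_I(z),\hat h_{I'}(z)\}$. Everywhere we have $\hat h_I\le h_I$, with equality on $B_I$ wherever $h_I<\sup I$. The same holds for $I'$. This proves the first two assertions. Mirrors of disjoint intervals are separated by $y$, and mirrors of nested intervals are separated by $\tau$.
\end{proof}

\subsection*{The beam}
We first choose a profile. The vector $\vartheta:=4^{-k}(D_ks_{k-3},D_ks_{k-2},D_ks_{k-1})\in\R^3$ does not depend on $k$. It is nonzero, because $d_k$ is not parallel to $e_k$. Let $\vartheta'$ and $\vartheta''$ be its cyclic permutations. Take a nonzero real $\Phi\in C_c^\infty((-1,1)^3)$ that is symmetric in its arguments, and set
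\[
 V:=\partial_{\vartheta'}\partial_{\vartheta''}\Phi,\qquad F:=\partial_\vartheta V .
\]
Then $F$ is invariant under cyclic permutations of its arguments, and $F\ne0$ by the Fourier transform.

Next we cut the beam where it splits. Let $\kappa_i\colon\R\to[0,1]$ be smooth with $\abs{\kappa_i'}\lesssim4^i$, equal to $0$ within distance $4^{-i}$ of $2^{-i}\Z$, and equal to $1$ at distance at least $2\cdot4^{-i}$ from this set. Choose $0\le\eta\in C_c^\infty((-20,-6))$ with $\sum_{i\in\Z}\eta(\theta^{-i}t)=1$ for $t<0$, and define
\[
 \kappa(z,y):=\sum_{i\ge k_0+6}\eta\big(\theta^{-i}\tau(z)\big)\,\kappa_i(y).
\]
Then $D_j\kappa=0$ for all $j$. In the region \eqref{eq:tau-range} only the terms with $k<i\le k+5$ contribute. So in this region:
\begin{itemize}
\item $\kappa=0$ if $k\le k_0$, and for every $k$ we have $\kappa=0$ for $y$ near $2^{-k-1}\Z$;
\item $\abs{\partial_y\kappa}\lesssim4^k$ and $\abs{\nabla_z\kappa}\lesssim\theta^{-k}$;
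\item for $k\ge k_0+5$ we have $\kappa=1$, except for $y$ in a set that meets $(0,1)$ in measure $O(2^{-k})$.
\end{itemize}
For $I\in\mc I_k$ with $k>k_0$ we set
\[
 \Psi_I:=2^k\kappa\,V(s_{k-3},s_{k-2},s_{k-1}),\quad\text{so that}\quad
 D_k\Psi_I=8^k\kappa\,F(s_{k-3},s_{k-2},s_{k-1}).
\]
Let $u_I:=\Lambda_k\Psi_I$ on $T_I$ and $u_I:=0$ elsewhere. The support of $u_I$ meets the boundary of $T_I$ only at the two ends. By Lemma~\ref{le:geometry} we therefore have $u_I\in\DO$. Finally, let
\[
 u^k:=\sum_{I\in\mc I_k}u_I,\qquad u:=\sum_{k>k_0}u^k,\qquad M^k:=\bigcup_{I\in\mc I_k}M_I .
\]
By \eqref{eq:tau-range} only finitely many $u^k$ are nonzero on each set $\{\tau\le-\delta\}$ with $\delta>0$.

\begin{proposition}\label{pr:beam}
For every choice of ports, $u\in\mc W$ and $q(u,u)=-4^6\norm F_{L^2(\R^3)}^2<0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The interior.}
The functions $s_{k-3},s_{k-2},s_{k-1}$ have $z$-derivatives $O(4^k)$ and $y$-derivatives $O(k^24^k)$. Hence $\abs{u^k}\lesssim k^28^k$. The tubes with $I\in\mc I_k$ have total volume $O(\theta^k64^{-k})$, so
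\[
 \norm{u^k}^2\lesssim k^4\theta^k .
\]
These three functions do not depend on $z_k$. So Lemma~\ref{le:mirror} gives $\abs{\Pd u^k}=8^k\abs{F\,\partial_{z_k}\kappa}$, and by the properties of $\kappa$
\[
 \norm{\Pd u^k}^2\lesssim\theta^{-2k}\theta^k2^{-k}=(5/6)^k .
\]
Thus the partial sums $u^{\le N}\in\DO$ converge to $u$ in the graph norm of $\Pd$.

\medskip\noindent\emph{Step 2. The mirrors.}
We parameterize $M^k$ by $(z_{k+1},z_{k+2},z_{k+3},y)$. Then $\nu=\mathsf n_k/\abs{\mathsf n_k}$ and
\begin{equation}\label{eq:surface}
 \mathrm d\sigma=\tfrac1{64}k^2\abs{\mathsf n_k}\dd z_{k+1}\dd z_{k+2}\dd z_{k+3}\dd y,
 \qquad\sigma(M^k)\lesssim k^264^{-k}.
\end{equation}
On $M^k$ only $u^k$ and $u^{k+1}$ are nonzero, and $s_k=s_{k-3}$. Since $F$ is cyclically invariant, we have $w_{k+1}=8w_k$ there. So Lemma~\ref{le:mirror} provides a field $u'$ on $M^k$ with
\[
 P_\nu u=P_\nu u',\qquad\ip{P_\nu u,u}=\ip{P_\nu u',u'}=0,\qquad\abs{u'}\lesssim k^{-2}8^k .
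\]
By \eqref{eq:surface} we get $\norm{u'}_{L^2(M^k)}^2\lesssim k^{-2}$. Extending $u'$ by zero outside the mirrors, we obtain $u'\in L^2(\partial\Omega)^{16}$.

\medskip\noindent\emph{Step 3. The limit.}
The trace of $u^{\le N}$ equals $u$ on $M^k$ for $k<N$, equals $u^N$ on $M^N$, and vanishes elsewhere. We have $\norm{u^N}_{L^1(M^N)}\lesssim N^48^{-N}\to0$. Applying \eqref{eq:green} to $u^{\le N}$ and letting $N\to\infty$, we find
\begin{equation}\label{eq:trace-u}
 \ip{\Pd u,\varphi}+\ip{u,\Pd\varphi}=\ip{P_\nu u',\varphi}_{L^2(\partial\Omega)}\quad\text{for all }\varphi\in\DO .
\end{equation}
Hence $u\in\mc W$ with $Gu=G_\nu u'$ and $Ku=K_\nu u'$. In particular $\norm{Gu}^2-\norm{Ku}^2=\ip{P_\nu u',u'}=0$.

The $a$-components of $u^N$ vanish, so $\ip{P(\mathsf n_N)u^N,u^N}=-64N^{-2}\abs{w_N}^2$. By \eqref{eq:green} and \eqref{eq:surface},
\begin{align*}
 2\Re\ip{\Pd u^{\le N},u^{\le N}}
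 &=-\int_{M^N}\abs{w_N}^2\dd z_{N+1}\dd z_{N+2}\dd z_{N+3}\dd y\\
 &=-4^6\int_0^1\!\int_{\R^3}\kappa^2F(s)^2\dd s\dd y .
\end{align*}
The right-hand side tends to $-4^6\norm F^2$, and the left-hand side tends to $2\Re\ip{\Pd u,u}=q(u,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Propositions~\ref{pr:beam} and~\ref{pr:decomposition} give $\mc N_\inn\ne\{0\}$. Suppose that $\mc Z$ is a local energy preserving realization. Then $\mc Z\subseteq\mc W$ by Theorem~\ref{th:all}, and $q$ vanishes on $\mc Z\times\mc Z$ by polarization.

Let $\chi$ be smooth and nondecreasing with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and set $\chi_\delta:=\chi(\tau/\delta)$. As $\Omega$ is bounded, we may treat $\chi_\delta$ as a test function. Note that $(1-\chi_\delta)u\in\DO$. Let $v=v_0+\alpha u$ with $v_0\in\mc Z$ and $\alpha\in\C$. Locality, Lemma~\ref{le:module} and \eqref{eq:qS} yield
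\begin{multline*}
 q\big((1-\chi_\delta)v,v\big)=q\big((1-\chi_\delta)v_0,v_0\big)+\bar\alpha\,q\big(v_0,(1-\chi_\delta)u\big)\\
 +\alpha\,q\big((1-\chi_\delta)u,v\big)=0 .
\end{multline*}
By \eqref{eq:sign} the matrix $P(\nabla\chi_\delta)$ is negative semidefinite. So Lemma~\ref{le:module} gives
\[
 q(v,v)=q(\chi_\delta v,v)\le2\Re\ip{\chi_\delta\Pd v,v}+\norm{Kv}^2 .
\]
Since $\tau<0$ in $\Omega$, the first term on the right tends to $0$ as $\delta\to0$. Hence $q(v,v)\le\norm{Kv}^2$ for all $v\in\mc Z+\C u$. Replacing $v$ by $v-\varphi$ with $\varphi\in\DO$ does not change the left-hand side. By Lemma~\ref{le:ports} it can make the right-hand side arbitrarily small.

Therefore $q$ is nonpositive on $\mc Z+\C u$, and the maximality in Theorem~\ref{th:all} implies $u\in\mc Z$. Then $q(u,u)=0$, which contradicts Proposition~\ref{pr:beam}.
\end{proof}

\begin{remark}
The example also shows that the rank condition cannot be omitted from Theorem~\ref{th:main} and Corollary~\ref{co:density}, even for block systems.

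Let $0\ne v\in\mc N_\inn$. Then $x(t)=\mathrm e^tv$ solves $\dot x=-\Pd x$ with zero input and with output in $L^2(\partial\Omega)$, although its energy grows. The operator $\Pd\oplus(-\Pd)$ is unitarily equivalent to the block operator with $L_i=P_i$. With the ports $G_\nu\oplus K_\nu$ and $K_\nu\oplus G_\nu$ both of its defect spaces are nontrivial, so it has infinitely many realizations.

Finally, by \eqref{eq:trace-u} the function $u$ has the distributional trace $P_\nu u'\in L^2(\partial\Omega)^{16}$. Suppose that $\varphi_j\in\DO$ converged to $u$ in the graph norm with $P_\nu\varphi_j\to P_\nu u'$ in $L^2$. Then \eqref{eq:trace-u} would give $2\Re\ip{\Pd u,u}=\lim_j\ip{u',P_\nu\varphi_j}=\ip{u',P_\nu u'}=0$, which is false.
\end{remark}

\end{document}
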